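\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\newcommand{\B}{\mathbf B}

\begin{document}

\title[Normed Rogers--Shephard type inequalities]{A short proof of the normed Rogers--Shephard type inequalities in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the largest area of the convex hull of two intersecting translates of a plane convex body, measured in the relative norm of the body. L\'angi determined the minimum and the maximum of this quantity for Busemann area, Holmes--Thompson area, and Gromov's mass and mass*. We give a short proof of all eight inequalities and their equality cases, using only mixed areas, the Brunn--Minkowski Inequality and one-variable calculus. The proof also gives the Holmes--Thompson maximum in closed form, and shows that the maximizer is affinely unique, which answers a question of L\'angi.
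\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

In 1958, Rogers and Shephard \cite{RS1,RS2} compared the volume of a convex body with the largest volume of the convex hull of two of its intersecting translates, and found sharp bounds for the ratio. That only ellipsoids attain the lower bound was shown much later, by Martini and Mustafaev \cite{MM} and by G.Horv\'ath and L\'angi \cite{GHL}. L\'angi \cite{L} proposed measuring the convex hull in a norm determined by the body itself, and solved the resulting problem in the plane. The purpose of this note is to give a simpler proof of his theorem.

By a \emph{disk} we mean a plane convex body. We write $\lambda$ for area, $o$ for the origin, $e_1,e_2$ for the standard basis, $\B^2$ for the Euclidean unit disk, and $M^\circ$ for the polar of $M$. Triangles are regarded as degenerate quadrilaterals. For an $o$-symmetric disk $M$, let $p(M)$ be the largest area of a parallelogram $\conv\{\pm u,\pm v\}$ with $u,v\in M$, and let $q(M)$ be the smallest area of a parallelogram containing $M$. In the plane with unit disk $M$, \emph{Busemann area}, \emph{Holmes--Thompson area}, and \emph{Gromov's mass} and \emph{mass*} are, respectively,
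\[
\vol_M^{Bus}=\frac{\pi}{\lambda(M)}\lambda,\quad
\vol_M^{HT}=\frac{\lambda(M^\circ)}{\pi}\lambda,\quad
\vol_M^{m}=\frac{2}{p(M)}\lambda,\quad
\vol_M^{m*}=\frac{4}{q(M)}\lambda .
\]

\begin{defi}[\cite{L}]
For a disk $K$, its central symmetral $M=\frac12(K-K)$, and $\tau\in\{Bus,HT,m,m*\}$, set
\[
c_{tr}^\tau(K)=\max\{\vol_M^\tau(\conv(K\cup(z+K))) : K\cap(z+K)\neq\emptyset\}.
\]
\end{defi}

These quantities are affine invariants of $K$. To describe one of the extremal bodies, for $0<\theta\le\frac\pi2$ let
\[
E_\theta=\{(x,y): x^2+y^2+2|xy|\cos\theta\le1\}.
\]
This is the intersection of two ellipses with semiaxes $a=(1-\cos\theta)^{-1/2}$ and $b=a/\sqrt{2a^2-1}$, and $E_{\pi/2}=\B^2$. Define $\theta_0$ by $\cos\theta_0=\sin^2\theta_0$, that is, $\cos\theta_0=\frac{\sqrt5-1}{2}$. Then $a=\frac{1+\sqrt5}{2}=1.61803\ldots$, and $E_{\theta_0}$ is the body $M_0$ of \cite{L}, rotated by $\frac\pi4$ (see Remark~\ref{rem:golden}).

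\begin{theorem}\label{thm:main}
For any disk $K$, the following hold.
\begin{itemize}
\item[1.1.] $2\pi\le c_{tr}^{Bus}(K)\le3\pi$. The minimum is attained exactly by triangles, and the maximum exactly by parallelograms.
\item[1.2.] $\frac{18}{\pi}\le c_{tr}^{HT}(K)\le\frac4\pi(\theta_0+2\sin\theta_0)^2=7.81111\ldots$. The minimum is attained exactly by triangles, and the maximum exactly by the affine images of $E_{\theta_0}$.
\item[1.3.] $6\le c_{tr}^{m}(K)\le\pi+4$. The minimum is attained exactly by the possibly degenerate quadrilaterals, and the maximum exactly by ellipses.
\item[1.4.] $6\le c_{tr}^{m*}(K)\le12$. The minimum is attained exactly by triangles, and the maximum exactly by parallelograms.
\end{itemize}
\end{theorem}

This is Theorem 2 of \cite{L} with two additions in 1.2: the closed form of the maximum, and the uniqueness of the maximizer, which is Problem 1 of \cite{L}.

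The proof in \cite{L} obtains the lower bounds from Chakerian's normed Blaschke--Lebesgue theorem \cite{C}, a reduction to Radon norms, area estimates from \cite{PT}, and the Euclidean result. For the upper bound in 1.2, it symmetrizes a maximizer, invokes results of Meyer and Pajor and of Saint-Raymond, applies a theorem of B\"or\"oczky and Makai \cite{BM14} on polar sectors, and then optimizes over a family of bodies. We use none of these results. Our lower bounds come from an inscribed quadrilateral and the monotonicity of mixed area. The two nontrivial upper bounds come from a single integral formula for the area of a polar disk. Earlier work related to each step is discussed where the step occurs.

We need the following classical facts (see \cite{Sch}). The \emph{mixed area} of the disks $A$ and $B$ is
\begin{equation}\label{eq:mixed}
V(A,B)=\frac12\int_{\bd A}h_B(\nu)\,d\ell,
\end{equation}
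where $h_B$ is the support function of $B$, $\nu$ is the outer unit normal of $A$, and $\ell$ is arc length. It is symmetric, and it is translation invariant and monotone in each argument. Moreover, $V(A,A)=\lambda(A)$ and $\lambda(A+B)=\lambda(A)+2V(A,B)+\lambda(B)$. By the Brunn--Minkowski Inequality, for $M=\frac12(K-K)$ we have
\begin{equation}\label{eq:BM}
\lambda(K)\le\lambda(M),\quad\text{with equality if and only if $K$ is a translate of $M$.}
\end{equation}

We work with one normalization throughout. Choose $u,v\in M$ maximizing $\det(u,v)$, and apply the linear map that takes them to $e_1,e_2$. Then
\begin{equation}\label{eq:norm}
e_1,e_2\in M,\qquad \det(u,v)\le1\ \text{ for all }u,v\in M,
\end{equation}
and so $p(M)=2$. Set
\[
P=\conv\{\pm e_1,\pm e_2\},\qquad Q=[-1,1]^2,
\]
and let $N=\{v:\det(u,v)\le1\text{ for all }u\in M\}$, which is $M^\circ$ rotated by $\frac\pi2$. As observed in \cite{L}, condition \eqref{eq:norm} gives
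\begin{equation}\label{eq:incl}
P\subseteq M\subseteq N\subseteq Q.
\end{equation}
Since $K$ and $M$ have the same width in every direction, we may translate $K$ so that it lies in $Q$ and touches all four sides.

The disks $K$ and $z+K$ intersect if and only if $z\in2M$. Their convex hull is $K+[o,z]$, whose area is $\lambda(K)+\max_{w\in2M}\det(z,w)$. The largest such area is thus $\lambda(K)+4$, and
\begin{equation}\label{eq:four}
\begin{aligned}
c_{tr}^{Bus}(K)&=\frac{\pi(\lambda(K)+4)}{\lambda(M)}, &\qquad
c_{tr}^{HT}(K)&=\frac{\lambda(M^\circ)(\lambda(K)+4)}{\pi},\\
c_{tr}^{m}(K)&=\lambda(K)+4, &
c_{tr}^{m*}(K)&=\frac{4(\lambda(K)+4)}{q(M)}.
\end{aligned}
\end{equation}
For a triangle we may take $M=N=\conv\{\pm e_1,\pm e_2,\pm(e_1-e_2)\}$, and then
\begin{equation}\label{eq:triangle}
\lambda(K)=2,\qquad\lambda(M)=\lambda(M^\circ)=3.
\end{equation}

Part (i) of the next lemma amounts to the planar case of the upper bound of Rogers and Shephard.

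\begin{lemma}\label{lem:quad}
Under the above normalization, the following hold.
\begin{itemize}
\item[(i)] Every convex quadrilateral in $K$ has area at most $2$. Furthermore, $\lambda(K)\ge2$, with equality if and only if $K$ is a possibly degenerate quadrilateral.
\item[(ii)] If $K$ is a nondegenerate quadrilateral, $u,v\in M$ and $\det(u,v)=1$, then $u\in\{\pm e_1,\pm e_2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The area of a quadrilateral in $K$ is half the determinant of its diagonal vectors. These lie in $2M$, so the area is at most $2$. Since $2e_1,2e_2\in K-K$, the disk $K$ has a horizontal and a vertical chord of length $2$. Both join opposite sides of $Q$, so they meet, and they are the diagonals of a possibly degenerate quadrilateral $K_0\subseteq K$ of area $2$. This proves (i).

In (ii) we have $K=K_0$. Write $2u=z_1-z_3$ and $2v=z_2-z_4$ with $z_i\in K$. Then $2=\frac12\det(z_1-z_3,z_2-z_4)$ is the difference of the signed areas of the triangles with base $[z_1,z_3]$ and apexes $z_2$ and $z_4$. Each of these triangles has area less than $\lambda(K)=2$, because $K$ is not a triangle. Hence they lie on opposite sides of their base, and together they fill $K$. Thus $[z_1,z_3]$ is a diagonal of $K_0$.
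\end{proof}

Sections~\ref{sec:left} and \ref{sec:right} contain the two bounds for Holmes--Thompson area. The other three areas are treated in Section~\ref{sec:rest}, and Section~\ref{sec:remarks} consists of a few comments.

\section{The proof of the lower bound in 1.2}\label{sec:left}

By \eqref{eq:four} and Lemma~\ref{lem:quad}(i), the inequality follows once we show that $\lambda(N)\ge3$. This estimate is known. It is the lower bound for the mass* of a unit disk \cite{PT}, applied to $N$, and it is also Theorem 4.1(2) of L\'angi and Wang \cite{LW}. We obtain it from the hexagon used in Go\l\k{a}b's theorem on the perimeter of a unit disk (cf.\ \cite{PT}).

Fix $u\in\bd N$. As $v$ moves along $\bd N$ from $u$ to $-u$, the norm of $v-u$ with respect to $N$ changes from $0$ to $2$. So we may choose $v\in\bd N$ with $v-u\in\bd N$. The points $\pm u,\pm v,\pm(v-u)$ are the vertices of an affine-regular hexagon $H\subseteq N$, and they are also its side vectors. By \eqref{eq:mixed}, a side vector $w$ contributes $\frac12\max_{z\in M}\det(z,w)$ to $V(H,M)$. This is $\frac12$, since $w\in\bd N$. Therefore, by \eqref{eq:incl},
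\begin{equation}\label{eq:three}
\lambda(N)=V(N,N)\ge V(N,M)\ge V(H,M)=3,
\end{equation}
and $c_{tr}^{HT}(K)\ge\frac{3\cdot6}{\pi}$.

Triangles give equality by \eqref{eq:triangle}. Conversely, assume that equality holds. Then $\lambda(K)=2$, and $\lambda(N)=V(N,M)=3$. In particular $K$ is a quadrilateral, and $M$ and $N$ are polygons. By \eqref{eq:mixed}, the equality $V(N,N)=V(N,M)$ means that every side of $N$ meets $M$. Each side of $N$ lies on a line $\{v:\det(u,v)=1\}$ with $u\in M$. If $K$ were nondegenerate, Lemma~\ref{lem:quad}(ii) would give $u\in\{\pm e_1,\pm e_2\}$ for every side. Then $N=Q$ and $\lambda(N)=4$, a contradiction. Hence $K$ is a triangle.

\section{The proof of the upper bound in 1.2}\label{sec:right}

We bound a weighted sum of $\lambda(M)$ and $\lambda(M^\circ)$, which can be done separately in each quadrant. The extremal role of elliptic arcs in such problems was found by B\"or\"oczky and Makai. The inequality below is a linearized form of the Proposition in \cite{BM14}, and for $\theta=\frac\pi2$ it follows from \cite[Proposition 2.1]{BM26}. Both papers use Steiner symmetrization and a variational analysis of approximating polygons. We replace these with formula \eqref{eq:beta}, which also identifies the case of equality.

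\begin{prop}\label{prop:sum}
Let $0<\theta\le\frac\pi2$, $c=\cos\theta$ and $s=\sin\theta$. For any disk $M$ with $P\subseteq M\subseteq Q$, we have
\[
\lambda(M^\circ)+s^2\lambda(M)\le4(c+s\theta),
\]
with equality if and only if $M=E_\theta$.
\end{prop}

\begin{proof}
Let $\alpha$ and $\beta$ be the areas of the parts of $M$ and $M^\circ$ in the first quadrant. By reflecting in the axes, it suffices to prove that $\beta+s^2\alpha\le c+s\theta$, with equality if and only if $M$ coincides with $E_\theta$ in this quadrant.

This part of $M$ is the region under the graph of a continuous concave function $f:[0,1]\to[0,1]$ with $f(0)=1$. For $0<x<1$, let
\[
g(x)=f(x)-xf'(x),
\]
where $f'$ is the right derivative. This is the height at which the tangent line at $x$ meets the $y$-axis. By concavity, $g$ is nondecreasing and $g\ge1$. Since $f$ is absolutely continuous, integration by parts gives
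\begin{equation}\label{eq:alpha}
2\alpha=f(1)+\int_0^1g\,dx .
\end{equation}

Next we compute $\beta$. Let $\xi,\eta\ge0$. Since $P\subseteq M\subseteq Q$, the maximum of $\xi x+\eta y$ over $M$ is attained in the first quadrant. Thus $(\xi,\eta)\in M^\circ$ if and only if $\xi x+\eta f(x)\le1$ for all $x\in[0,1]$, that is, if and only if $\eta\le1$ and
\[
\xi\le G(\eta):=\inf_{0<x\le1}\frac{1-\eta f(x)}{x}.
\]
The derivative of the fraction with respect to $x$ is $(\eta g(x)-1)/x^2$. As $g$ is nondecreasing, this is positive exactly on a possibly empty interval ending at $1$. Hence, writing $t_+=\max\{t,0\}$,
\[
G(\eta)=1-\eta f(1)-\int_0^1\frac{(\eta g-1)_+}{x^2}\,dx .
\]
We integrate over $0\le\eta\le1$. Since $\int_0^1(\eta g-1)_+\,d\eta=\frac{(g-1)^2}{2g}$ for $g\ge1$, Tonelli's theorem yields
\begin{equation}\label{eq:beta}
2\beta=2-f(1)-\int_0^1\frac{(g-1)^2}{x^2g}\,dx .
\end{equation}

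Now we combine \eqref{eq:alpha} and \eqref{eq:beta}, and apply the inequality of arithmetic and geometric means under the integral sign:
\begin{align*}
\beta+s^2\alpha
&=1-\frac{c^2}{2}f(1)+\int_0^1\frac{1}{x^2}\left(1-\frac{(1-s^2x^2)g+1/g}{2}\right)dx\\
&\le1+\int_0^1\frac{1-\sqrt{1-s^2x^2}}{x^2}\,dx\\
&=1+\left[s\arcsin(sx)-\frac{1-\sqrt{1-s^2x^2}}{x}\right]_0^1=c+s\theta .
\end{align*}

Equality holds if and only if $cf(1)=0$ and $g=(1-s^2x^2)^{-1/2}$ almost everywhere. Since $(f/x)'=-g/x^2$, the second condition means that $f(x)=\sqrt{1-s^2x^2}-\kappa x$ for some constant $\kappa$. Here $0\le\kappa\le c$, because $f\le1$ and $f(1)\ge0$. So the first condition, $c(c-\kappa)=0$, is equivalent to $\kappa=c$. Finally, for $x,y\ge0$ the inequality $y\le\sqrt{1-s^2x^2}-cx$ is the same as $x^2+y^2+2cxy\le1$.
\end{proof}

To prove the upper bound in 1.2, take $\theta=\theta_0$, so that $c=s^2$. By \eqref{eq:four}, \eqref{eq:BM}, the inequality of means and Proposition~\ref{prop:sum},
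\[
\pi c_{tr}^{HT}(K)\le\lambda(M^\circ)(\lambda(M)+4)
\le\frac{\bigl(\lambda(M^\circ)+s^2\lambda(M)+4s^2\bigr)^2}{4s^2}
\le4(\theta_0+2s)^2 .
\]
If equality holds, then $K$ is a translate of $M$, and $M=E_{\theta_0}$.

Conversely, every $E_\theta$ satisfies \eqref{eq:norm}, since $P\subseteq E_\theta\subseteq\B^2$. From \eqref{eq:alpha} and the equality case of Proposition~\ref{prop:sum} we get
\begin{equation}\label{eq:E}
\lambda(E_\theta)=\frac{2\theta}{s},\qquad\lambda(E_\theta^\circ)=4c+2s\theta .
\end{equation}
For $\theta=\theta_0$ this gives $\pi c_{tr}^{HT}(E_{\theta_0})=(4s^2+2s\theta_0)\left(\frac{2\theta_0}{s}+4\right)=4(\theta_0+2s)^2$, as required.

\section{The proofs of 1.1, 1.3 and 1.4}\label{sec:rest}

We begin with the lower bound in 1.1. Following Chakerian \cite{C}, we estimate $V(K,-K)$ by means of a circumscribed symmetric polygon, but we use the square $Q$ in place of his hexagon. Both $K$ and $-K$ lie in $Q$, and hence
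\begin{equation}\label{eq:bus}
2\lambda(M)-\lambda(K)=V(K,-K)\le V(K,Q)\le V(Q,Q)=4 .
\end{equation}
By \eqref{eq:four}, this says that $c_{tr}^{Bus}(K)\ge2\pi$. Triangles give equality by \eqref{eq:triangle}.

Conversely, if equality holds, then \eqref{eq:mixed} shows that $h_{-K}(\nu)=h_Q(\nu)$ almost everywhere on $\bd K$. Suppose that a vertex $w$ of $Q$ is not in $K$. As $K$ touches both sides of $Q$ at $w$, there is an arc of $\bd K$ of positive length whose outer normals lie in the open quadrant containing $w$. For such a normal $\nu$, the value $h_Q(\nu)$ is attained in $Q$ only at $w$. Therefore $w\in-K$. We have shown that $K$ contains an endpoint of each diagonal of $Q$, and hence it contains a side of $Q$. This side and a point of $K$ on the opposite side span a triangle $T\subseteq K$ of area $2$. For any $z\in K$, Lemma~\ref{lem:quad}(i) gives $\lambda(\conv(T\cup\{z\}))\le2$, so $z\in T$. Thus $K=T$.

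The upper bounds in 1.1 and 1.4 can be proved together. Since $q(M)\ge\lambda(M)\ge\lambda(P)=2$, we obtain from \eqref{eq:four} and \eqref{eq:BM} that
\[
\frac{c_{tr}^{m*}(K)}{4}\le\frac{c_{tr}^{Bus}(K)}{\pi}\le1+\frac{4}{\lambda(M)}\le3 .
\]
Equality in either bound forces $\lambda(K)=\lambda(M)=2$, so that $K$ is a translate of $M=P$. For $K=P$ we have equality throughout.

We turn to 1.3. Its lower bound, including the equality case, is Lemma~\ref{lem:quad}(i). Its upper bound is equivalent to the case of quadrilaterals in a theorem of Sas \cite{Sas} (see also \cite{MM,GHL}), and here it follows at once from Proposition~\ref{prop:sum} with $\theta=\frac\pi2$. Indeed, by \eqref{eq:BM} and $M\subseteq N$,
\[
\lambda(K)\le\lambda(M)\le\frac{\lambda(M)+\lambda(M^\circ)}{2}\le\pi .
\]
Thus $c_{tr}^m(K)\le\pi+4$, with equality if and only if $K$ is a translate of $M=\B^2$.

Only the lower bound in 1.4 remains. As $q(M)\le\lambda(Q)=4$, we have
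\[
c_{tr}^{m*}(K)\ge\lambda(K)+4\ge6,
\]
with equality if and only if $K$ is a possibly degenerate quadrilateral and $q(M)=4$.

If $K$ is a nondegenerate quadrilateral, choose $u\in\bd M\setminus\{\pm e_1,\pm e_2\}$. A pair of parallel supporting lines of $M$ at $\pm u$ and the two supporting lines parallel to $u$ bound a parallelogram of area $4\max_{v\in M}\det(u,v)$. By Lemma~\ref{lem:quad}(ii), this is less than $4$, so $q(M)<4$.

If $K$ is a triangle, let $R$ be any parallelogram containing $M$. Comparing widths, we see that a translate of $R$ contains $K$. Hence $\lambda(R)=V(R,-R)\ge V(K,-K)=4$, by \eqref{eq:triangle} and the first equality in \eqref{eq:bus}. So $q(M)=4$, and the proof of Theorem~\ref{thm:main} is complete.

\section{Concluding remarks and open problems}\label{sec:remarks}

\begin{rem}\label{rem:golden}
In \cite{L}, the semiaxis $a>1$ defining $M_0$ is specified as the one that maximizes $\lambda(M_0^\circ)(\lambda(M_0)+4)$, and it is given numerically. Up to a rotation, the competing bodies are the disks $E_\theta$ with $0<\theta<\frac\pi2$, and for them this product equals $\pi c_{tr}^{HT}(E_\theta)$. By Section~\ref{sec:right} it is maximal only at $\theta_0$. Hence the value $a=1.61803\ldots$ in \cite{L} is exactly the golden ratio. The equation $\cos\theta_0=\sin^2\theta_0$ has a simple meaning: by \eqref{eq:E}, it says that the two numbers $\lambda(E_\theta^\circ)$ and $s^2(\lambda(E_\theta)+4)$, to which we applied the inequality of means, are equal.
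\end{rem}

\begin{rem}
Every $o$-symmetric disk has a linear image between $P$ and $Q$. Thus the case $\theta=\frac\pi2$ of Proposition~\ref{prop:sum} contains the Blaschke--Santal\'o Inequality for such disks, together with its equality case. The observation that this inequality follows from a bound on the sum of the two areas is due to B\"or\"oczky and Makai \cite{BM14,BM26}.
\end{rem}

Our arguments are planar, and they do not address the higher dimensional problems posed in \cite{L}. In the plane, the proof of Proposition~\ref{prop:sum} expresses the deficit in each quadrant exactly, as
\[
\frac{c^2}{2}f(1)+\frac12\int_0^1\frac{\bigl(g\sqrt{1-s^2x^2}-1\bigr)^2}{x^2g}\,dx .
\]
This may be of use for the following question.

\begin{prob}
Find the optimal order of the Banach--Mazur distance between $K$ and $E_{\theta_0}$, if $c_{tr}^{HT}(K)$ is within $\varepsilon$ of its maximum.
\end{prob}

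\end{document}
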